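# A short proof that Serre fibrations of $G$-CW complexes are Hurewicz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gevorgyan and Jimenez proved that, for a compact Lie group $G$, an equivariant Serre fibration $E\to B$ of $G$-CW complexes is an equivariant Hurewicz fibration in the class of compactly generated $G$-spaces. Earlier proofs depend on a structure theorem for open subsets of cell complexes. We instead lift a single homotopy, defined on all of $E\times B$, and obtain every other lift from it by an explicit recursion. Beyond elementary topology, the proof uses only equivariant tubular neighbourhoods.

## 1. Introduction

Throughout, $G$ is a compact Lie group. Spaces are compactly generated $G$-spaces, and **all maps and homotopies are equivariant**. The action on $I=[0,1]$ and on $\mathbb R$ is trivial. Products carry the diagonal action and the compactly generated topology. This is the ordinary product topology when one factor is locally compact Hausdorff.

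A map $p:E\to B$ has the *homotopy lifting property* (HLP) for $X$ if, given $f:X\to E$ and $h:X\times I\to B$ with $h(x,0)=pf(x)$, there is $F:X\times I\to E$ with $F(x,0)=f(x)$ and $pF=h$. A pair $(Y,A)$, with $A$ closed and invariant, has the *homotopy extension property* (HEP) if every map on $Y\times 0\cup A\times I$ extends to $Y\times I$. Equivalently, that subspace is a retract of $Y\times I$. We write $\Delta_Y$ for the diagonal of $Y\times Y$.

**Theorem.** *Let $p:E\to B$ be a map of $G$-CW complexes that has the HLP for $G/H\times I^n$, for all closed subgroups $H$ and all $n\ge0$. Then $p$ has the HLP for every compactly generated $G$-space.*

Every equivariant Serre fibration satisfies the hypothesis, so this is the main theorem of [GJ, Theorem 6]. There is no restriction on the dimension, number of cells or orbit types.

### Previous proofs

For trivial $G$ the theorem is due to Steinberger and West [SW], with a correction by Cauty [C]. The obstacle is that an open subset of a CW complex need not be a CW complex.

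The equivariant statement was conjectured by May and Sigurdsson [MS] and proved by Gevorgyan and Jimenez [GJ]. They combine an embedding theorem of Cauty with Illman's triangulation theory [I] to show that invariant open subsets of $G$-CW complexes are retracts of simplicial $G$-complexes. They then use local equiconnectedness of $B$, lift homotopies over open sets $U\times p^{-1}(U)$, and apply a local-to-global theorem for fibrations over a paracompact base.

The most recent proof I know is Ronan's [R, Theorem 1.6], which also covers retracts of cell complexes. It uses his theorem that invariant open subspaces of cofibrant $G$-spaces are cofibrant, together with his results on products and diagonals. These rest on a model-categorical criterion for cofibrations and on Illman's triangulation theorem.

### What is new

The contribution is the proof, which is simpler in three respects.

1. **It needs no theorem about open subsets.** We choose a path for *every* pair of points of $B$, and let it miss its target when the pair is far from the diagonal. The homotopy to be lifted is then defined on all of $E\times B$. This makes the key auxiliary theorem of the earlier proofs unnecessary.
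2. **It needs no local-to-global theorem for fibrations.** A one-line recursion produces the lift. Neither a cover of $B$ nor paracompactness is used.
3. **It needs no triangulation theorem or model structure.** Products of orbits are handled by a short induction on dimension.

We use the following two standard facts. Both are proved in full in Section 3.

**Lemma A.** *A map with the HLP for all $G/H\times I^n$ has the HLP for the product of any two $G$-CW complexes.*

**Lemma B.** *If $B$ is a $G$-CW complex, then $(B\times B,\Delta_B)$ has the HEP.*

Lemma A is usually deduced from Illman's theorem. Our direct proof uses the partition-of-unity device of the classical covering homotopy theorem. Lemma B is due to Dyer and Eilenberg [DE] for trivial $G$; for the equivariant case see Lewis [L] and Ronan [R, §5]. Our proof of it uses the same decomposition as Ronan's, but applies it directly to cubical cells and so needs no localization.

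The devices in Section 2 are also classical. Slicing functions and their iteration come from Hurewicz and Steenrod [HS], and their relation to local equiconnectedness comes from Fox [F]. The function $v$ in Step 1 and the stopping of a lift at a variable time in Step 2 are as in Strøm [S].

## 2. Proof of the theorem

We use twice that the maximum or minimum of a continuous real function over a compact factor is continuous in the remaining variable.

### Step 1. Paths in the base

We construct maps $u:B\times B\to I$ and $\lambda:B\times B\times I\to B$ such that

$$
u(b,b)=0,\qquad \lambda(a,b,0)=a,\qquad \lambda\bigl(a,b,u(a,b)\bigr)=b\ \text{ if } u(a,b)<1. \tag{1}
$$

Put $Z=B\times B$. By Lemma B there is a retraction

$$
(\alpha,\beta,\tau):Z\times[0,2]\longrightarrow Z\times 0\,\cup\,\Delta_B\times[0,2],
$$

where $\alpha,\beta$ take values in $B$ and $\tau$ in $[0,2]$. The function

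$$
v(z)=\max_{0\le t\le2}\bigl(t-\tau(z,t)\bigr)
$$

is continuous, invariant, nonnegative, and zero on $\Delta_B$. If $t>v(z)$, then $\tau(z,t)>0$, so $\alpha(z,t)=\beta(z,t)$. By continuity this equality also holds at $t=v(z)$ when $v(z)<2$. Hence

$$
\lambda(z,t)=
\begin{cases}
\alpha(z,t), & t\le v(z),\\
\beta\bigl(z,\max\{2v(z)-t,\,0\}\bigr), & t\ge v(z)
\end{cases}
$$

is well defined and continuous for $t\in I$. Put $u=\min\{2v,1\}$. Then (1) holds because $\alpha(a,b,0)=a$ and $\beta(a,b,0)=b$.

### Step 2. One lift

By Lemma A there is a map $L:E\times B\times I\to E$ with

$$
L(e,b,0)=e,\qquad pL(e,b,t)=\lambda(pe,b,t).
$$

Define $s:E\times B\to E$ by $s(e,b)=L\bigl(e,b,u(pe,b)\bigr)$. By (1),

$$
s(e,pe)=e,\qquad ps(e,b)=b\ \text{ if } u(pe,b)<1. \tag{2}
$$

### Step 3. All lifts

Let $f:X\to E$ and $h:X\times I\to B$ satisfy $h(x,0)=pf(x)$. Put

$$
\delta(x)=\tfrac12\min_{t,t'\in I}\Bigl(|t-t'|+1-u\bigl(h(x,t),h(x,t')\bigr)\Bigr).
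$$

The expression being minimized equals $1$ when $t=t'$, and is at least $|t-t'|>0$ otherwise. So $\delta$ is positive, continuous and invariant. By its definition,

$$
|t-t'|\le\delta(x)\quad\Longrightarrow\quad u\bigl(h(x,t),h(x,t')\bigr)\le 1-\delta(x)<1. \tag{3}
$$

Put $h_n(x,t)=h\bigl(x,\min\{t,n\delta(x)\}\bigr)$, and define maps $F_n:X\times I\to E$ by

$$
F_0(x,t)=f(x),\qquad F_{n+1}(x,t)=s\bigl(F_n(x,t),\,h_{n+1}(x,t)\bigr).
$$

We have $pF_0=h_0$, and $u(h_n,h_{n+1})<1$ everywhere by (3). So (2) gives $pF_n=h_n$ for all $n$, by induction.

If $t\le n\delta(x)$, then $h_{n+1}(x,t)=h_n(x,t)=pF_n(x,t)$, so $F_{n+1}(x,t)=F_n(x,t)$ by (2). In particular, $F_n(x,0)=f(x)$ for all $n$. Moreover, on the open set $\{x:n\delta(x)>1\}\times I$ we have

$$
F_n=F_{n+1}=\cdots\qquad\text{and}\qquad pF_n=h.
$$

These open sets cover $X\times I$. Thus the eventual value $F$ of the sequence $(F_n)$ is a continuous equivariant lift of $h$ starting at $f$. $\square$

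## 3. Proofs of the lemmas

We recall three standard tools.

**Cells.** We take the cells of a $G$-CW complex in the form $P=G/H\times I^m$. The compactly generated product $Y\times Y'$ of two $G$-CW complexes is built from the product cells

$$
P\times P'=(G/H\times G/K)\times I^{m+n}.
$$

They are attached along their boundaries $(G/H\times G/K)\times\partial I^{m+n}$, in order of increasing $m+n$. A homotopy on $Y\times Y'$, or on a stage of this construction, is continuous if it is continuous on each product cell. Homotopies can therefore be constructed cell by cell.

**Cubes.** There is a homeomorphism of pairs

$$
(I^n\times I,\ I^n\times0\cup\partial I^n\times I)\cong(I^n\times I,\ I^n\times 0).
$$

Multiplying it by a space $Y$ gives two facts.

- **(a)** If $p$ has the HLP for $Y\times I^n$, then the lift can be chosen to extend any compatible lift already given over $Y\times\partial I^n$.
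- **(b)** If $(Y,A)$ has the HEP, then so does $(Y\times I^n,\ Y\times\partial I^n\cup A\times I^n)$. Here $A$ may be empty.

For (b), the homeomorphism turns the problem into that of extending from $(Y\times0\cup A\times I)\times I^n$, which is a retract of $Y\times I\times I^n$.

**Tubes.** By a *manifold* we mean a compact smooth $G$-manifold without boundary. Let $S$ be an invariant submanifold of a manifold $M$, also compact and without boundary, for example an orbit. The tubular neighbourhood theorem [B, Chapter VI, §2] says that $S$ has an invariant open neighbourhood equivariantly diffeomorphic to an orthogonal $G$-vector bundle over $S$, with $S$ as the zero section.

We call the closed unit disc bundle $T\subset M$ a *tube* around $S$, and write $\mathring T$ for the open disc bundle. The unit sphere bundle $N\subset M$ is a manifold of dimension $\dim M-1$, or is empty. The map $(y,r)\mapsto ry$ shows that

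$$
T\ \text{ is obtained from }\ S\sqcup N\ \text{ by attaching }\ N\times I\ \text{ along }\ N\times\partial I. \tag{4}
$$

### Proof of Lemma A

Let $p$ have the HLP for all $G/H\times I^n$. It suffices to prove that

> $p$ has the HLP for $M\times I^n$, for every manifold $M$ and every $n\ge0$.

Indeed, taking $M=G/H\times G/K$ and using (a), we can then lift a homotopy on $Y\times Y'$ cell by cell.

We use induction on $\dim M$, starting with the empty manifold. Let $T\subset M$ be a tube around an orbit $S$. Then $p$ has the HLP for $T\times I^n$. To see this, use (4): lift first over $S\times I^n$ by hypothesis and over $N\times I^n$ by induction, and then extend over $N\times I\times I^n$ by induction and (a).

Choose finitely many such tubes $T_1,\dots,T_k$ with $M=\bigcup\mathring T_i$. Put $W=M\times I^n$ and $W_i=T_i\times I^n$. Extend the functions $1-|y|$ on the $T_i$ by zero, and divide by their sum. This gives invariant continuous functions $\varphi_i:W\to I$ with sum $1$, such that $\varphi_i$ vanishes outside $W_i$. Put

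$$
\sigma_i=\varphi_1+\dots+\varphi_i,\qquad R_i=\{(w,t)\in W\times I: t\le\sigma_i(w)\},
$$

so that $R_0=W\times0$ and $R_k=W\times I$.

Let $h:W\times I\to B$ be a homotopy. We show that any lift $F$ of $h$ over $R_{i-1}$ extends over $R_i$. By the HLP for $W_i$, the homotopy

$$
(w,t)\longmapsto h\bigl(w,\min\{\sigma_{i-1}(w)+t,\,1\}\bigr),\qquad w\in W_i,
$$

has a lift $F'$ with $F'(w,0)=F(w,\sigma_{i-1}(w))$. Set

$$
F(w,t)=F'\bigl(w,t-\sigma_{i-1}(w)\bigr)\qquad\text{for } w\in W_i,\ \ \sigma_{i-1}(w)\le t\le\sigma_i(w).
$$

The old and new definitions have closed domains with union $R_i$, and they agree on the overlap. After $k$ steps we have the required lift. $\square$

### Proof of Lemma B

Let $O=G/H$, and take a tube $T$ around $\Delta_O$ in the manifold $O^2$. The pair $(O^2,\Delta_O)$ has the HEP: keep the homotopy constant outside $\mathring T$, and extend over $N\times I$ using (4) and (b).

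Now suppose we are given a map on $B\times B$ and a homotopy of its restriction to $\Delta_B$. We extend the homotopy cell by cell. When we reach $P\times P'$, it is prescribed, compatibly, on the boundary and on the preimage of $\Delta_B$. The open cells of $B$ are disjoint and embedded. So an interior point of $P\times P'$ maps into $\Delta_B$ exactly when $P$ and $P'$ are the same cell and the point lies in $\Delta_P$.

If the two cells are different, we need only extend from the boundary, which is possible by (b).

If both are the cell $O\times C$, with $C=I^n$, we extend successively along the inclusions

$$
\bigl(O^2\times\partial(C^2)\bigr)\cup(\Delta_O\times\Delta_C)
\ \subset\ O^2\times\bigl(\partial(C^2)\cup\Delta_C\bigr)
\ \subset\ O^2\times C^2 .
$$

The first step asks for an extension over $O^2\times\Delta_C\cong O^2\times C$ from $O^2\times\partial C\cup\Delta_O\times C$. This exists by (b), applied to $(O^2,\Delta_O)$.

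For the second step, write $C^2=(I^2)^n$ and cut each square along its diagonal. In the product cell structure, $\partial(C^2)\cup\Delta_C$ is a subcomplex of the ordinary finite CW complex $C^2$. This pair therefore has the HEP, and so does its product with $O^2$. $\square$

## 4. Complements

Nothing in this section is needed for the theorem.

**The James–Segal question.** If $G$ acts trivially on $X$, then $G$-maps $G/H\times X\to E$ correspond to maps $X\to E^H$. So the hypothesis of the theorem says exactly that every $p^H:E^H\to B^H$ is a Serre fibration, and its conclusion implies that every $p^H$ is a Hurewicz fibration. Thus, in compactly generated spaces, a map of $G$-CW complexes is an equivariant Hurewicz fibration if and only if every $p^H$ is a Hurewicz fibration. This is the answer given in [GJ] to a question of James and Segal.

**Ronan's generalization.** The same proof gives [R, Theorem 1.6]:

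*Let $\mathcal C$ be a set of closed subgroups, closed under conjugation and pairwise intersection. Let $E$ and $B$ be retracts of cell complexes $Y$ and $Y'$ with cells $G/H\times I^n$, $H\in\mathcal C$. If $p:E\to B$ has the HLP for all such cells, then it has the HLP for every compactly generated $G$-space.*

By the small object argument, we may take $Y$ and $Y'$ to be built in stages $0,1,2,\dots$, with cells of any dimension allowed at each stage. In Section 3, order the product cells by the sum of their stages.

In the proof of Lemma A, consider only manifolds whose isotropy groups lie in $\mathcal C$. This class contains $G/H\times G/K$ for $H,K\in\mathcal C$, and it is closed under passing from $M$ to $N\subset M$. Hence $p$ has the HLP for $Y\times Y'$, and so for its retract $E\times B$.

Finally, apply Step 1 to $Y'$, restrict $u$ and $\lambda$ to pairs of points of $B$, and compose $\lambda$ with the retraction $Y'\to B$. This gives (1) for $B$. Steps 2 and 3 are unchanged.
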